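# On the Harder–Narasimhan Filtration for Vector Bundles on $\mathbf P^n$ with a Given Cohomology Table

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to multiples, the cohomology tables of the slope-semistable vector bundles of integral slope on $\mathbf P^n$. They are positive combinations, along a chain, of explicit pure tables whose Euler characteristics are splines with one knot. For an arbitrary table we compute the least height of the Harder–Narasimhan polygon of a bundle having a multiple of that table, and we construct a bundle attaining it.

---

Suppose we are given the cohomology table $\gamma^i(x)=h^i(\mathcal E(x))$ of a vector bundle $\mathcal E$ on the complex projective space $\mathbf P^n$, $n\ge2$, but not the bundle itself. Can $\mathcal E$ be semistable, and if not, how unstable must it be? Semistability always means slope semistability. We measure its failure by
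$$\varepsilon(\mathcal E):=\max\{\deg\mathcal A\mid 0\subseteq\mathcal A\subseteq\mathcal E\},$$
the height of the Harder–Narasimhan polygon. A bundle of degree $0$ is semistable exactly when $\varepsilon(\mathcal E)=0$. The numbers $\varepsilon(\mathcal E(k))$ locate all supporting lines of integral slope to the polygon.

Walter [W] treated the corresponding question for the single row $h^0(\mathcal E(x))$ on $\mathbf P^2$. There the sheaves with a given Hilbert function form an irreducible family. He computed the Harder–Narasimhan filtration of its general member, up to merging the pieces with slopes between consecutive integers. Eisenbud and Schreyer [ES] later classified the complete tables of all bundles on $\mathbf P^n$ up to multiples, without regard to stability. Anghel and Chindea [AC] have recently found the optimal *upper* bound for the Harder–Narasimhan polygon in terms of this classification.

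We treat the *lower* bound, which is the direction of Walter's problem, for all rows and in all dimensions. The answer requires some numerical definitions.

A *table* $\eta$ is a family of rational numbers $\eta^i(x)$, for $0\le i\le n$ and $x\in\mathbf Z$. We put $\chi_\eta=\sum(-1)^i\eta^i$. A *root sequence* is a sequence of integers $f=(f_1>\dots>f_n)$, and we set $f_0=+\infty$, $f_{n+1}=-\infty$. Root sequences are ordered termwise. Let $\Sigma^f$ be the Schur functor of highest weight $(f_1+1,\dots,f_n+n)$, and let $|f|=\sum(f_i+i)$. With $\mathcal K=\Omega_{\mathbf P^n}(1)$, the bundle $\Sigma^f\mathcal K$ is semistable of slope $-|f|/n$. By Bott's theorem its table $\sigma_f$ has $\sigma_f^i(x)\ne0$ exactly when $f_{i+1}<x<f_i$.

By [ES, Theorem 0.5] the table of any bundle is uniquely of the form
$$\gamma=\sum_s b_s\,\sigma_{g^s},\qquad b_s\in\mathbf Q_{>0},\quad g^1<g^2<\cdots .\tag{0.1}$$
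The slopes of the terms decrease, so their ranks and degrees are the edges of a concave polygon. Let $\varepsilon_{\max}(\gamma)$ be its height and $d$ the degree of $\gamma$. For rational $\varepsilon$ with $\max(0,d)\le\varepsilon\le\varepsilon_{\max}(\gamma)$, we cut the polygon at height $\varepsilon$:
$$\gamma=\gamma_\varepsilon^++\gamma_\varepsilon+\gamma_\varepsilon^- .$$
Here $\gamma_\varepsilon^+$ is the initial part of (0.1) with positive slopes and total degree $\varepsilon$. Likewise $\gamma_\varepsilon^-$ is the final part with negative slopes and total degree $d-\varepsilon$. A term may be split at each cut.

Next let $u_+(x)=\binom{x+n}{n}$ for $x\ge0$ and $u_+(x)=0$ for $x<0$, and let $u_-=\binom{x+n}{n}-u_+$. A *spline* is a linear combination of the $n+1$ functions
$$u_-,\quad u_+,\quad \tbinom{x+n-2}{n-2},\ \dots,\ \tbinom{x+1}{1},\quad 1 .\tag{0.2}$$
For $A=\{a_0>\dots>a_n\}\subset\mathbf Z$, let $D(A)$ be the determinant whose $j$-th row consists of their values at $a_j$. Define the table $\pi_f$ by
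$$\pi_f^i(x):=\begin{cases}D(f\cup\{x\})&\text{if } f_{i+1}<x<f_i,\\ 0&\text{otherwise.}\end{cases}$$
Let $\pi_+$ and $\pi_-$ be the tables consisting of row $0$ alone and of row $n$ alone of the table of $\mathcal O$. Call $f$ *admissible* if $f_1\ge0$ and $f_n\le-n-1$. A *spline decomposition* of $\eta$ is a finite expression
$$\eta=c_+\pi_++\sum_s c_s\,\pi_{f^s}+c_-\pi_-\tag{0.3}$$
with nonnegative rational coefficients and admissible $f^1<f^2<\cdots$.

Finally, let $e_p$ be the $p$-th unit vector. A *pivot* is a pair $(f,p)$ such that $f\pm e_p$ are root sequences and the set
$$X=f\cup\{f_p\pm1\}=\{x_0>\dots>x_{n+1}\}$$
has $x_0\ge0$ and $x_{n+1}\le-n-1$. For a pivot put $\beta_j=D(X\setminus x_j)$ and $i_j=\min\{j,\max(p-1,j-2)\}$, and define
$$\Phi_{f,p}(\eta):=\sum_{j=0}^{n+1}\sum_{i=0}^{i_j}(-1)^{i+j}\beta_j\,\eta^i(x_j),\qquad 
\kappa_{f,p}:=-\sum_{j=0}^{n+1}(-1)^j\beta_j\tbinom{x_j+n-1}{n-1}.$$
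We will see that $\kappa_{f,p}>0$. Set
$$\varepsilon_{\min}(\gamma):=\max\Bigl\{0,\ d,\ \max_{(f,p)}\frac{-\Phi_{f,p}(\gamma)}{\kappa_{f,p}}\Bigr\}.\tag{0.4}$$
The inner maximum is over the finitely many pivots with all $|f_i|\le M$, where $M$ is the largest of $n$ and the $|g^s_i|$.

**Theorem 0.1.** *(i) For a table $\eta$ with $\chi_\eta$ a polynomial, the following are equivalent:*

- *(a) a positive multiple of $\eta$ is the table of a semistable bundle of degree $0$;*
- *(b) a positive multiple of $\eta$ is the table of a bundle which is trivial on a line;*
- *(c) $\eta$ has a spline decomposition.*

*The spline decomposition is unique.*

*(ii) Let $\gamma$ be any table of the form (0.1). Every bundle $\mathcal E$ with table $m\gamma$ satisfies $\varepsilon(\mathcal E)\ge m\,\varepsilon_{\min}(\gamma)$.*

*(iii) The bound is attained. Indeed $\varepsilon_{\min}(\gamma)\le\varepsilon_{\max}(\gamma)$, and for every rational $\varepsilon$ in $[\varepsilon_{\min}(\gamma),\varepsilon_{\max}(\gamma)]$ there are $m>0$ and a bundle $\mathcal E$ with table $m\gamma$ and $\varepsilon(\mathcal E)=m\varepsilon$.*

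*(iv) The table $\gamma_\varepsilon$ has a spline decomposition if and only if $\varepsilon\ge\varepsilon_{\min}(\gamma)$.*

Thus the semistable tables of degree $0$ are cut out of the Eisenbud–Schreyer cone by $d=0$ and the inequalities $\Phi_{f,p}\ge0$. Since $\varepsilon(\mathcal E)\le m\,\varepsilon_{\max}(\gamma)$ by [AC], part (iii) lists all possible values of $\varepsilon(\mathcal E)/m$.

By twisting, the theorem applies to each integral slope separately. We do not claim that one bundle is optimal for all of them at once. We also do not treat stability, or fractional slopes, where the exceptional bundles of [DL] already intervene on $\mathbf P^2$.

The first section shows that the inequalities force the decomposition. It adapts the truncated Euler characteristics and the greedy algorithm of [ES] from polynomials to splines. The second section proves the inequalities and constructs the bundles. The inequalities rest on the following lemma.

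**Lemma 2.3.** *For every pivot and every line $L$ there is a complex*
$$0\to\mathcal O(x_{n+1})^{\beta_{n+1}}\to\cdots\to\mathcal O(x_1)^{\beta_1}\to\mathcal O(x_0)^{\beta_0}\to0$$
*which is exact except at $\mathcal O(x_1)^{\beta_1}$, where its homology is an iterated extension of $\kappa_{f,p}$ copies of $\mathcal O_L(-1)$.*

Sheaves on thickened lines are also the test objects of [AC], where they come from pure resolutions with $n$ terms. Our bundles generalize those of Schwarzenberger [S].

## 1. Filtering Cohomology Tables

The arguments of this section are numerical. We write $(t)_+=\max(t,0)$. If $\chi_\eta$ is a polynomial $r\binom{x+n}{n}+d\binom{x+n-1}{n-1}+\cdots$, we put $\deg\eta=d$. Such a polynomial is a spline exactly when $d=0$. For a vector space $V$ of dimension $n+1$, let $V_A$ be the irreducible $GL(V)$-module of highest weight $(a_0,a_1+1,\dots,a_n+n)$.

**Lemma 1.1.** *(i) Let $m_\nu$ be the multiplicity in $V_A$ of the irreducible $GL_2$-module of highest weight $\nu=(\nu_1,\nu_2)$. Then*
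$$D(A)=\sum_\nu m_\nu\,(\nu_1+1)_+(-\nu_2)_+ .$$
*Hence $D(A)\ge0$, and $D(A)>0$ if and only if $a_0\ge0$ and $a_n\le-n-1$.*

*(ii) The function $\chi_{\pi_f}$ is a spline. If $f$ is admissible, every spline vanishing on $f$ is a multiple of it. If $f_1<0$ and $f_n\le-n-1$, then $\pi_f$ is a positive multiple of $\pi_+$. If $f_1\ge0$ and $f_n\ge-n$, it is a positive multiple of $\pi_-$.*

*(iii) For a pivot put $\Lambda(\eta)=\sum_j(-1)^j\beta_j\chi_\eta(x_j)$. Then $\Lambda(\eta)=0$ if $\chi_\eta$ is a spline, and $\Lambda(\eta)=-\kappa_{f,p}\deg\eta$ if $\chi_\eta$ is a polynomial of degree at most $n$. Moreover $\kappa_{f,p}>0$.*

*Proof.* (i) The operator $\Delta u(x)=u(x)-u(x-1)$ kills the last function in (0.2) and sends the others to the corresponding list for $n-1$. So subtracting from each row the next one gives $D(A)=\sum_BD(B)$, where $B$ runs over the sets with $a_j\ge b_j>a_{j+1}$. This is the branching rule from $GL_{n+1}$ to $GL_n$.

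After $n-1$ steps we reach pairs $a>b$. They have highest weight $\nu=(a,b+1)$ and determinant $(a+1)_+(-b-1)_+$. All of them satisfy $a\le a_0$ and $b\ge a_n+n-1$, and the extreme pair occurs.

(ii) The number $\chi_{\pi_f}(x)$ is the determinant with rows taken at $x,f_1,\dots,f_n$, so it is a spline in $x$. If $f$ is admissible it is nonzero, so vanishing on $f$ imposes $n$ independent conditions on splines. In the two remaining cases (i) shows that $\pi_f$ is supported exactly on $x\ge0$ in row $0$, respectively on $x\le-n-1$ in row $n$. A spline with such support is a multiple of $u_+$, respectively of $u_-$.

(iii) The number $\Lambda(\eta)$ is the determinant of the values on $X$ of $\chi_\eta$ followed by the functions (0.2). This gives the first two assertions. Applying $n$ differencing steps to the determinant $-\kappa_{f,p}$ turns it into a sum of $2\times2$ determinants indexed by pairs $a>b$. Such a determinant is $-1$ if $a\ge0>b$, and $0$ otherwise. The pair $(x_0,x_{n+1}+n)$ occurs, so $\kappa_{f,p}>0$. ∎

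**Definition 1.2.** We write $\eta\succeq f$ if $\eta^i(x)=0$ whenever $x\le f_{i+1}$. We write $\eta\preceq f$ if $\eta^i(x)=0$ whenever $x\ge f_i$. Thus $\sigma_g$ and $\pi_g$ are $\succeq f$ if $g\ge f$, and are $\preceq f$ if $g\le f$.

**Lemma 1.3.** *Let $(f,p)$ be a pivot and $\Phi=\Phi_{f,p}$.*

*(i) If $\eta\succeq f$, then $\Phi(\eta)=\beta_{p-1}\,\eta^{p-1}(f_p+1)$. In particular $\Phi(\eta)=0$ if $\eta\succeq f+e_p$.*

*(ii) If $\eta\preceq f$, then $\Phi(\eta)=\Lambda(\eta)+\beta_{p+1}\,\eta^p(f_p-1)$. In particular $\Phi(\eta)=\Lambda(\eta)$ if $\eta\preceq f-e_p$.*

*(iii) We have $\Phi(\pi_\pm)=0$, and $\Phi(\pi_h)=0$ for $h\le f-e_p$. If $f$ is admissible, then $\beta_{p-1}>0$.*

*Proof.* The pairs $(x_j,i_j)$ are:

- $(f_{j+1},\,j)$ for $j\le p-2$;
- $(f_p+1,\,p-1)$, $(f_p,\,p-1)$ and $(f_p-1,\,p-1)$ for $j=p-1,\ p,\ p+1$;
- $(f_{j-1},\,j-2)$ for $j\ge p+2$.

If $\eta\succeq f$, the only term of $\Phi$ which can survive is $(j,i)=(p-1,p-1)$. If $\eta\preceq f$, the only term of $\Lambda-\Phi$ which can survive is $(j,i)=(p+1,p)$. This proves (i) and (ii).

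Since $0\le i_j\le n-1$, we have $\Phi(\pi_+)=\Lambda(\pi_+)=0$ and $\Phi(\pi_-)=0$. The rest follows from (ii) and Lemma 1.1. ∎

**Lemma 1.4.** *Let $g\le g'$ be root sequences with $g_1\ge-1$, $g_n\le-n-1$, $g'_1\ge0$ and $g'_n\le-n$. Let $\eta$ be a table with nonnegative entries such that $g\preceq\eta\preceq g'$ and $\chi_\eta$ is a spline. Suppose $\Phi_{f,p}(\eta)\ge0$ for all pivots with $g\le f-e_p$ and $f+e_p\le g'$. Then $\eta$ has a spline decomposition.*

*Proof.* Put $c_+=\eta^0(0)$, $c_-=\eta^n(-n-1)$ and $\eta'=\eta-c_+\pi_+-c_-\pi_-$. Let $\underline f$ be $g$ with $g_1$ replaced by $\max(g_1,0)$. Let $\overline f$ be $g'$ with $g'_n$ replaced by $\min(g'_n,-n-1)$. Then $\underline f\le\overline f$, all sequences between them are admissible, and $\underline f\preceq\eta'\preceq\overline f$. Note that $c_+>0$ only if $g=\underline f-e_1$, and $c_->0$ only if $g'=\overline f+e_n$.

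Call $p$ *free* for $f$ if $f+e_p$ is a root sequence $\le\overline f$. Starting from $(\underline f,\eta')$ we construct pairs $(f,\zeta)$ such that:

(a) $f\preceq\zeta\preceq\overline f$, and $\eta'-\zeta$ is a nonnegative combination of the $\pi_h$ for the sequences $h<f$ already visited;

(b) $\zeta^{p-1}(f_p+1)\ge0$ for every free $p$.

At the start the entries in (b) are entries of $\eta$, unless $p=1$ and $c_+>0$. In that case (b) follows from $\Phi_{\underline f,1}(\eta)\ge0$ and Lemma 1.3.

Suppose $f\ne\overline f$. The least $p$ with $f_p<\overline f_p$ is then free. Let $c\ge0$ be the minimum over the free $p$ of
$$\zeta^{p-1}(f_p+1)\big/\pi_f^{p-1}(f_p+1),$$
attained at $p=q$. Put $f'=f+e_q$ and $\zeta'=\zeta-c\pi_f$. Then (a) holds for $(f',\zeta')$. To check (b), let $p$ be free for $f'$.

- If $p\ne q$ and $p$ was free for $f$, then (b) holds by the choice of $c$.
- If $p\ne q$ and $p$ was not free for $f$, then $p=q+1$ and $f_p+1=f_q$. The entry is $\zeta'^{\,q}(f_q)$ with $0<q<n$. No table subtracted so far contributes to it, so it equals $\eta^q(f_q)\ge0$.
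- If $p=q$, then $(f',q)$ is a pivot, and Lemma 1.3 gives $0\le\Phi_{f',q}(\eta)=\Phi_{f',q}(\zeta')=\beta_{q-1}\,\zeta'^{\,q-1}(f'_q+1)$.

Eventually $f=\overline f$. Then $f\preceq\zeta\preceq f$, so $\zeta=c\pi_f$ for some $c$ by Lemma 1.1(ii). It remains to see that $c\ge0$.

If no step was taken, compare a nonzero entry of $\pi_f$ in a row $0<i<n$. One exists because $f_1-f_n>n$. Otherwise let $q$ be the index raised last. The earlier $\pi_h$ vanish in row $q$ at $f_q-1$ and $\pi_f$ does not, so $c$ has the sign of $\eta'^{\,q}(f_q-1)$. This is an entry of $\eta$ unless $q=n$ and $c_->0$. In that case $(f,n)$ is one of the allowed pivots, and $0\le\Phi_{f,n}(\eta)=c\,\Phi_{f,n}(\pi_f)$. Here $\Phi_{f,n}(\pi_f)>0$ by Lemma 1.3. ∎

**Lemma 1.5.** *Let $\gamma$ be as in (0.1), and let $\varepsilon$ be rational with $\varepsilon_{\min}(\gamma)\le\varepsilon\le\varepsilon_{\max}(\gamma)$. Then $\gamma_\varepsilon$ has a spline decomposition.*

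*Proof.* We may assume $\gamma_\varepsilon\neq0$. Let $g\le g'$ be the first and last root sequences occurring in it. All pivots used below occur in (0.4), so they satisfy $\Phi_{f,p}(\gamma)\ge-\kappa_{f,p}\,\varepsilon$.

We claim that $g_1\ge-1$. If not, let $h\ge g$ be the last of the $g^s$ with $h_1\le-2$. Take the pivot $f=(-1,h_2,\dots,h_n)$, $p=1$, for which $\beta_0=0$. The $g^s\le h$ are $\le f-e_1$, and the others are $\ge f$. So Lemma 1.3 gives
$$\sum_{g^s\le h}b_s\deg\sigma_{g^s}=-\Phi_{f,1}(\gamma)/\kappa_{f,1}\le\varepsilon .$$
But the terms of this sum are positive, and they include both $\gamma^+_\varepsilon$ and the first term of $\gamma_\varepsilon$. So the sum exceeds $\varepsilon$, a contradiction.

Similarly $g'_n\le-n$. If not, let $h\le g'$ be the first of the $g^s$ with $h_n>-n$. Take the pivot $f=(h_1,\dots,h_{n-1},-n)$, $p=n$, for which $\beta_{n+1}=0$. The $g^s<h$ are $\le f$, and the others are $\ge f+e_n$. So the terms with $g^s<h$ have total degree at most $\varepsilon$, and the remaining terms have total degree at least $d-\varepsilon$. But the remaining terms have negative degrees, and they include both $\gamma_\varepsilon^-$ and the last term of $\gamma_\varepsilon$. This is again a contradiction.

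If $g'_1<0$, every term of $\gamma_\varepsilon$ other than the table of $\mathcal O$ has positive degree. If $g_n\ge-n$, every such term has negative degree. Since $\deg\gamma_\varepsilon=0$, in either case $\gamma_\varepsilon$ is a multiple of $\pi_++\pi_-$.

Otherwise we apply Lemma 1.4 to $\gamma_\varepsilon$. We have $\gamma_\varepsilon^+\preceq g$ and $\gamma_\varepsilon^-\succeq g'$. So for a pivot with $g\le f-e_p$ and $f+e_p\le g'$, Lemma 1.3 gives
$$\Phi_{f,p}(\gamma_\varepsilon)=\Phi_{f,p}(\gamma)-\Lambda(\gamma_\varepsilon^+)=\Phi_{f,p}(\gamma)+\kappa_{f,p}\,\varepsilon\ge0 .\qquad∎$$

**1.6.** *Effective computation.* Formula (0.4) is a finite maximum of ratios of determinants. A spline decomposition, when it exists, is found as follows. Necessarily $c_+=\eta^0(0)$ and $c_-=\eta^n(-n-1)$. Remove these terms and omit zero coefficients. Then $f^1$ is the largest $f$ with $\eta\succeq f$, and $c_1$ is the largest $c$ for which $\eta-c\pi_{f^1}$ is nonnegative.

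To see this, let $f\not\le f^1$ and let $p$ be least with $f_p>f^1_p$. Then $\pi_{f^1}^{p-1}(f^1_p+1)>0$, while every table $\succeq f$ vanishes in that position. Both assertions follow. Repeating the step gives the decomposition and proves its uniqueness.

**1.7.** *Examples.* On $\mathbf P^2$ put $h=\Delta\gamma^0$ and $r=\Delta h$. A pivot with $p=1$ and $f_1=m-1$, $m\geq 0$, gives
$$-\Phi_{f,1}(\gamma)/\kappa_{f,1}=h(m)-(m+1)r(m).$$
The maximum of these numbers is the value $\tilde h(-1)$ of the auxiliary function of [W].

On $\mathbf P^3$ let $s_f$ be the multiple of $\sigma_f$ of rank $6$, and let
$$\gamma=s_{(0,-3,-4)}+t\,s_{(0,-2,-4)}+s_{(0,-1,-4)} .$$
For all $t\ge0$, rows $0$ and $3$ and the Hilbert polynomial are proportional to those of the null correlation bundle. The pivot $((0,-2,-4),2)$ gives
$$\kappa=1,\qquad \Phi=\gamma^1(-1)-2\gamma^1(-2)+\gamma^1(-3)=3t-2,$$
a second difference familiar from the spectrum of [BE]. For $t=2/3$ one finds $\gamma=4\pi_{(0,-3,-4)}+4\pi_{(0,-1,-4)}$. So $\varepsilon_{\min}=(2-3t)_+$ by Theorem 0.1, whereas $\varepsilon_{\max}=2$ for every $t$.

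## 2. Special Complexes and Bundles on $\mathbf P^n$

We now supply the sheaves behind these numbers. Write $\mathbf P=\mathbf P^n=\operatorname{Proj}S$ with $S=\operatorname{Sym}V$, so that $\mathcal K=\ker(V\otimes\mathcal O\to\mathcal O(1))$. Bott's theorem [B] says that $\Sigma^f\mathcal K(x)$ has no cohomology if $x\in f$. If $f_{i+1}<x<f_i$, its only cohomology is $H^i=V_{f\cup\{x\}}$.

A splitting $V=V'\oplus\mathbf C\ell$ gives an action of $\mathbf G_m$, of weight $0$ on $V'$ and weight $1$ on $\ell$. Let $Y$ be a $GL(V)$-module. Its part of weight $<0$ depends only on the hyperplane $V'$, that is, on a point of $\mathbf P$. Its part of weight $\ge0$ depends only on $\mathbf C\ell$, a point of the dual space $\mathbf P^\vee$. We obtain subbundles $Y_{<0}\subset Y\otimes\mathcal O_{\mathbf P}$ and $Y_{\ge0}\subset Y\otimes\mathcal O_{\mathbf P^\vee}$.

**Lemma 2.1.** *For $Y=V_A$, both $Y_{<0}$ and $Y_{\ge0}$ have degree $-D(A)$.*

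*Proof.* Restrict to a line and decompose $Y$ under a subgroup $GL_2$ acting on that line. A summand of highest weight $\nu$ has the weights $\nu_2\le w\le\nu_1$. The graded piece of weight $w$ is a line bundle, of degree $2w-\nu_1-\nu_2$ in the first case and of the opposite degree in the second. Summing over $w<0$, respectively $w\ge0$, gives $-(\nu_1+1)_+(-\nu_2)_+$. Now apply Lemma 1.1(i). ∎

A semistable bundle of degree $0$ need not be trivial on any line. The next lemma removes this difficulty at the cost of a multiple. Transforms which multiply tables by a constant were used, with other kernels, by Erman and Sam [ErS].

**Lemma 2.2.** *Let $\mathcal E$ be a bundle on $\mathbf P$. There are an integer $m>0$, a bundle $\mathcal E'$ whose table is $m$ times that of $\mathcal E$, and a line $L$ such that $h^0(\mathcal E'|_L(-1))\le m\,\varepsilon(\mathcal E)$.*

*Proof.* By [MR] there is a smooth complete intersection curve $C$ of large degree on which the Harder–Narasimhan factors of $\mathcal E$ restrict to semistable bundles $F_1,F_2,\dots$. Put $F_0=\mathcal O_C$. By Faltings' criterion [F] there are nonzero bundles $G_i$ on $C$ with $H^*(F_i\otimes G_i)=0$. Taking direct sums, we may assume that they have a common rank $\rho$.

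Enlarge $G_i$ at points if $\deg F_i>0$, and shrink it if $\deg F_i<0$, until $\chi(G_i)=0$. This preserves the vanishing of $H^1$, respectively of $H^0$. So afterwards $h^0(F_i\otimes G_i)=\rho\,(\deg F_i)_+$. The bundles on $C$ of given rank and degree form an irreducible stack. Hence a general $G$ of rank $\rho$ with $\chi(G)=0$ satisfies
$$H^*(G)=0,\qquad h^0(\mathcal E\otimes G)\le m\,\varepsilon(\mathcal E),\qquad\text{where } m=\rho\deg C .$$

Choose coordinates so that $z_0,z_1$ have no common zero on $C$. The direct image of $G(1)$ on $\mathbf P^1$ is trivial. So $N=H^0_*(G(1))$ is free over $\mathbf C[z_0,z_1]$ on $m$ generators of degree $0$.

Give $N[y_2,\dots,y_n]$ two $S$-module structures. In both, $z_0$ and $z_1$ act as on $N$. For $j\ge2$, the variable $z_j$ acts as $z_j|_N+y_j$ in the first structure and as $y_j$ in the second. The two structures agree modulo $(z_0,z_1)$. Hence both are generated by $N_0$, and comparing Hilbert functions shows that both are free.

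Sheafify this module on $\mathbf P^{2n-1}=\operatorname{Proj}S[y_2,\dots,y_n]$. We get a sheaf $\mathcal U$ and two linear projections $q_1,q_2$ to $\mathbf P$, finite on its support, with $q_{1*}\mathcal U\cong q_{2*}\mathcal U\cong\mathcal O^m$. Put
$$\mathcal E'=q_{2*}(q_1^*\mathcal E\otimes\mathcal U).$$
It is locally free because $q_1^*\mathcal E$ is trivial near each fibre of $q_2$. The projection formula gives $H^i(\mathcal E'(x))=H^i(\mathcal E(x))^m$. Finally, setting the $y_j$ equal to zero recovers $N$. So on the line $L=\{z_2=\dots=z_n=0\}$ the bundle $\mathcal E'(-1)$ is the direct image of $\mathcal E\otimes G$. ∎

**Lemma 2.3.** *For every pivot and every line $L$ there is a complex $F_\bullet$ with $F_j=\mathcal O(x_j)^{\beta_j}$ for $0\le j\le n+1$, whose only homology $\mathcal G=H_1(F_\bullet)$ is an iterated extension of $\kappa_{f,p}$ copies of $\mathcal O_L(-1)$.*

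*Proof.* We start from the pure resolution of [EFW], in the form given by Kostant's theorem [Ko]; see [SVW, Example 6.6]. Let $N$ be the irreducible $GL(\mathbf C\oplus V)$-module of highest weight $(x_0,x_1+1,\dots,x_{n+1}+n+1)$. The abelian Lie algebra $V=\operatorname{Hom}(\mathbf C,V)$ makes $N$ an $S$-module of finite length. Let $N_k$ be the space of weight $-k$ for $GL(\mathbf C)$, and twist the action of $GL(V)$ by $\det^{-1}$. Kostant's theorem says that $\operatorname{Tor}_j^S(N,\mathbf C)$ is $V_{X\setminus x_j}$, placed in degree $-x_j$. So $N$ has an equivariant free resolution with terms $V_{X\setminus x_j}\otimes S(x_j)$.

For any splitting of $V$ the weights of $S$ are nonnegative. Hence the sheaves
$$\mathcal F_j=(V_{X\setminus x_j})_{<0}\big|_L\boxtimes\mathcal O(x_j)$$
form a complex $\mathcal F$ on $L\times\mathbf P$.

*The fibres of $\mathcal F$.* Fix $o\in L$ and a splitting $V=V'\oplus\mathbf C\ell$, where $V'$ consists of the forms vanishing at $o$. For a bigraded module $B=\bigoplus B_{k,w}$, with $k$ the degree and $w$ the weight, put
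$$\tau B=\bigoplus_{w<-1}B_{*,w}\ \oplus\ \bigl(B_{*,-1}\otimes\mathbf C[\ell]\bigr).$$
This is an exact functor on bigraded $S$-modules, with a natural map $\tau B\to B$. It kills a free module whose generator has weight $\ge0$, and preserves one whose generator has weight $<0$. So $\mathcal F|_{\{o\}\times\mathbf P}$ resolves the sheaf associated to $\tau N$. That sheaf is supported at $o$, since $V'$ acts nilpotently. It follows that $\mathcal F$ resolves a sheaf $\mathcal Z$ which is flat over $L$ and is supported set-theoretically on the diagonal.

*The bundle $pr_{1*}\mathcal Z$ is trivial.* Let $\mathcal C$ be the cokernel of $pr_{1*}\mathcal F_1\to pr_{1*}\mathcal F_0$. It maps to the two bundles $N_0\otimes\mathcal O_L$ and $pr_{1*}\mathcal Z$. On the fibres at $o$ these maps are
$$N_0\longleftarrow(\tau N)_0\longrightarrow(\tau N)[\ell^{-1}]_0 .$$
In weight $w$, the left map is the identity for $w\le-1$, and is $\ell^{w+1}\colon N_{-w-1,-1}\to N_{0,w}$ for $w\ge-1$. The right map is the identity for $w\ge-1$, and is $\ell^{-w-1}\colon N_{0,w}\to N_{-w-1,-1}$ for $w\le-1$.

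Now $\ell$ is the raising operator of $\mathfrak{sl}(\mathbf C\oplus\mathbf C\ell)$, and $N_{k,w}$ has $\mathfrak{sl}_2$-weight $k+w+1$. Each of these powers of $\ell$ therefore joins opposite weights, and so is bijective. Hence $pr_{1*}\mathcal Z\cong\mathcal C\cong N_0\otimes\mathcal O_L$.

*The complex $F_\bullet$.* Put $\mathcal G=pr_{2*}\mathcal Z(-1,0)$. The support of $\mathcal Z$ is finite over both factors, so
$$H^*(\mathcal G)=H^*(N_0\otimes\mathcal O_L(-1))=0.$$
The bundle $(V_{X\setminus x_j})_{<0}|_L(-1)$ lies in a sum of copies of $\mathcal O_L(-1)$. So it has $h^0=0$, and then $h^1=\beta_j$ by Lemma 2.1. Thus $F_j=R^1pr_{2*}\mathcal F_j(-1,0)$ is $\mathcal O(x_j)^{\beta_j}$, and the only homology of $F_\bullet$ is $H_1=\mathcal G$.

*The filtration of $\mathcal G$.* Write $V=U\oplus V_0$, where $U$ consists of the forms vanishing on $L$. Let $\mathbf G_m$ act with weight $1$ on $U$ and weight $0$ on $V_0$. It fixes $L$ pointwise, and $\mathcal G$ is equivariant. The direct image of $\mathcal G$ under the projection to $L$ given by $V_0$ is a sum of weight spaces $\mathcal G_t$. The partial sums $\bigoplus_{t'\ge t}\mathcal G_{t'}$ filter $\mathcal G$ by subsheaves, and the quotients are the $\mathcal O_L$-modules $\mathcal G_t$.

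Each $\mathcal G_t$ has no cohomology, so it is a sum of copies of $\mathcal O_L(-1)$. Their total number is $\chi(\mathcal G(1))$, which equals $\kappa_{f,p}$ by Lemma 1.1(iii) applied to the table of $\mathcal O(1)$. ∎

**Lemma 2.4.** *If a bundle $\mathcal E$ has table $\gamma$, then $\Phi_{f,p}(\gamma)\ge-\kappa_{f,p}\,\varepsilon(\mathcal E)$ for every pivot.*

*Proof.* Take $m$, $\mathcal E'$, $L$ from Lemma 2.2, and $F_\bullet$, $\mathcal G$ from Lemma 2.3. There is a spectral sequence
$$E_1^{-j,i}=H^i(\mathcal E'(x_j))^{\beta_j}\ \Longrightarrow\ H^{i-j+1}(\mathcal G\otimes\mathcal E').$$
The number $m\,\Phi_{f,p}(\gamma)$ is the sum of $(-1)^{i-j}\dim E_1^{-j,i}$ over the following positions:

- those with $i-j\le-2$;
- those with $i-j=-1$ and $j\le p$;
- those with $i-j=0$ and $j\le p-1$.

A differential raises $i-j$ by one and strictly lowers $j$. So if one of its ends is a listed position with $i-j$ odd, the other end is also listed. Hence the sum cannot increase from one page to the next. In the limit only $i-j=-1$ and $i-j=0$ survive. Therefore
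$$m\,\Phi_{f,p}(\gamma)\ge-h^0(\mathcal G\otimes\mathcal E')\ge-\kappa_{f,p}\,h^0(\mathcal E'|_L(-1))\ge-\kappa_{f,p}\,m\,\varepsilon(\mathcal E).\qquad∎$$

**2.5.** *Bundles from a rational normal curve.* Let $C\cong\mathbf P^1$ be a rational normal curve in $\mathbf P^\vee$. It carries the tautological sequence
$$0\to\mathcal O_{\mathbf P^1}(-n)\to V\otimes\mathcal O_{\mathbf P^1}\to Q\to0,\qquad Q=Q_0\otimes\mathcal O_{\mathbf P^1}(1),\quad\dim Q_0=n .$$
On $C\times\mathbf P$ the composite $\iota\colon\mathcal K\to V\otimes\mathcal O\to Q$ is an isomorphism off the incidence divisor $\Gamma$. This divisor contains no fibre of either projection. Near a point of $\Gamma$ we have $\iota=\operatorname{diag}(1,\dots,1,t)$ in suitable bases, where $t$ is an equation of $\Gamma$.

A *pair* $(\mathcal W,\mathcal B)$ consists of a bundle $\mathcal W$ on $C$ and a bundle $\mathcal B$ on $C\times\mathbf P$ which is identified with $\mathcal A:=pr_1^*\mathcal W$ off $\Gamma$. To a pair we attach
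$$\mathcal T=\mathcal A/(\mathcal A\cap\mathcal B)=(\mathcal A+\mathcal B)/\mathcal B,\qquad\mathcal E=pr_{2*}\mathcal T .$$
For each $x$ we let $R_x$ be the cone of the natural map
$$R\Gamma(\mathcal W)\otimes S_x\to R\Gamma(\mathcal T(0,x))=R\Gamma(\mathcal E(x)).$$
We compute it with Čech complexes, so that it is functorial. If $H^*(\mathcal W)=0$, then $R_x$ computes the cohomology of $\mathcal E(x)$.

For any root sequence $f$, the map $\iota$ defines the *standard pair*
$$\mathcal W_f=\Sigma^fQ\otimes\mathcal O_{\mathbf P^1}(-1)=\Sigma^fQ_0\otimes\mathcal O_{\mathbf P^1}(|f|-1),\qquad\mathcal B_f=\mathcal O_{\mathbf P^1}(-1)\boxtimes\Sigma^f\mathcal K .$$

**Lemma 2.6.** *For the standard pair:*

*(i) $\mathcal E$ is locally free and is trivial on a general line;*

*(ii) $\dim H^i(R_x)=n\,\pi_f^i(x)$ for all $i$ and $x$.*

*Proof.* In suitable local bases $\mathcal A=\bigoplus\mathcal O$ and $\mathcal B=\bigoplus t^w\mathcal O$, for certain integers $w$. So $\mathcal A+\mathcal B$ is locally free and $\mathcal T$ is flat over both factors. Both commute with the restrictions made below. Since $\Gamma$ is finite over $\mathbf P$, the sheaf $\mathcal E$ is locally free.

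(i) A general line $L$ lies in none of the hyperplanes parametrized by $C$. Let $U\subset V$ be the space of forms vanishing on $L$. On $C\times L$ the space $U$ is a subbundle of both $\mathcal K$ and $Q$, with quotients $\mathcal O(0,-1)$ and $\mathcal O(n,0)$. The map $\iota$ is the identity on $U$, so it is locally block diagonal.

The induced filtration of $\Sigma^f$ therefore exhibits $\mathcal T|_{C\times L}$ as an iterated extension of cokernels of injections
$$\mathcal O(-1,-w)\to\mathcal O(nw-1,0),\qquad w>0 .$$
After twisting by $\mathcal O(0,-1)$, both line bundles have no cohomology. Hence $H^*(\mathcal E|_L(-1))=0$, and $\mathcal E|_L$ is trivial.

(ii) Let $\mathcal D[1]$ and $\mathcal D'$ be the cones of the maps from $\mathcal W\otimes S_x$ to $Rpr_{1*}\mathcal T(0,x)$ and to $Rpr_{1*}(\mathcal A+\mathcal B)(0,x)$ respectively. Then $R_x=R\Gamma(\mathcal D)[1]$, and on $C$ there is a triangle
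$$\mathcal D\to R\Gamma(\Sigma^f\mathcal K(x))\otimes\mathcal O_{\mathbf P^1}(-1)\to\mathcal D'\to\mathcal D[1].$$

Take derived fibres at a point $\mathbf C\ell$ of $C$, and let $\mathbf G_m$ act through a splitting $V=V'\oplus\mathbf C\ell$. It acts trivially on the fibre of $\mathcal W$ and on the coordinate ring of the hyperplane $\ell=0$.

The sheaf $\mathcal T$ is a quotient of some $\mathcal A/\ell^k\mathcal A$, and $S_x$ has nonnegative weights. So the cohomology of the fibre of $\mathcal D$ has weights $\ge0$. On the other hand $(\mathcal A+\mathcal B)/\mathcal A$ lies in some $\ell^{-k}\mathcal A/\mathcal A$, and $H^n(\mathcal O(x))$ has negative weights. So the cohomology of the fibre of $\mathcal D'$ has weights $<0$.

Consequently the fibre of $\mathcal D$ is exactly the part of weight $\ge0$ of $H^*(\Sigma^f\mathcal K(x))$. If $x\in f$, then $\mathcal D=0$. If $f_{i+1}<x<f_i$, then $\mathcal D$ is the bundle $(V_{f\cup\{x\}})_{\ge0}|_C\otimes\mathcal O_{\mathbf P^1}(-1)$ placed in degree $i$. This bundle has $h^0=0$. Since $C$ has degree $n$, Lemma 2.1 gives $h^1=n\,D(f\cup\{x\})$. ∎

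Define the *jump* of a spline to be its coefficient of $u_+$ minus its coefficient of $u_-$. It vanishes exactly on the polynomials. By Lemma 2.6,
$$n\chi_{\pi_f}(x)=\chi(\mathcal E(x))-\chi(\mathcal W_f)\,u_+(x).$$
Hence the jump of $\chi_{\pi_f}$ has the sign of $-|f|$. The next lemma cancels two jumps against each other.

**Lemma 2.7.** *(i) If $|f|=0$, then $n\pi_f$ is the table of a bundle which is trivial on a general line.*

*(ii) If $f<f'$ and $|f|<0<|f'|$, the same holds for $n(a\pi_f+a'\pi_{f'})$, for some integers $a,a'>0$.*

*Proof.* (i) In this case $H^*(\mathcal W_f)=0$, so Lemma 2.6 applies directly.

(ii) Put $k=|f'|-|f|$. By Pieri's rule there is a nonzero natural map $\Sigma^{f'}Y\to\Sigma^fY\otimes Y^{\otimes k}$ for spaces $Y$ of dimension $n$. So a local section of $(Q^*)^{\otimes k}$ defines a map $\mathcal W_{f'}\to\mathcal W_f$ by contraction. This map sends $\mathcal B_{f'}$ into $\mathcal B_f$, because $\iota$ pulls the section back to a regular section of $(\mathcal K^*)^{\otimes k}$.

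Let $\xi$ be an $a\times a'$ matrix with entries in $H^1(C,(Q^*)^{\otimes k})$. Represent it by a cocycle for a cover of $C$ by two affine open sets. Gluing by $\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$ gives a pair $(\mathcal W,\mathcal B)$. It is an extension of $(\mathcal W_{f'},\mathcal B_{f'})^{a'}$ by $(\mathcal W_f,\mathcal B_f)^a$ which splits locally on $C$. Its sheaf $\mathcal E$ is then an extension of bundles which are trivial on a general line, so it is such a bundle too.

We also get an exact sequence of the complexes $R_x$. The subcomplex has cohomology only in degree $i=\#\{j\mid f_j>x\}$, with $1\le j\le n$. The quotient has cohomology only in the corresponding degree $i'$ for $f'$. Since $i'\ge i$, the connecting maps vanish. So the cohomology of the $R_x$ has table $n(a\pi_f+a'\pi_{f'})$.

It remains to choose $\xi$ so that $H^*(\mathcal W)=0$. The only nonzero cohomology groups of $\mathcal W_{f'}$ and $\mathcal W_f$ are $A=H^0(\mathcal W_{f'})$ and $B=H^1(\mathcal W_f)$. So we need the connecting map $A^{a'}\to B^a$ to be bijective. Its blocks range over the image $\Xi\subset\operatorname{Hom}(A,B)$ of $H^1((Q^*)^{\otimes k})$.

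Both $A$ and $B$ are irreducible under $SL_2\times GL(Q_0)$, and $\Xi$ is invariant. It is nonzero, because the Pieri map and the cup product
$$H^1(\mathcal O(-k))\otimes H^0(\mathcal O(|f'|-1))\to H^1(\mathcal O(|f|-1))$$
are nonzero. On subspaces $A'\subset A$ consider the function
$$\theta(A')=\frac{\dim A'}{\dim A}-\frac{\dim\Xi A'}{\dim B}.$$
It is supermodular, so it has a unique largest maximizer. That subspace is invariant, hence is $0$ or $A$, and $\theta$ vanishes on both. Thus $\theta\le0$, which says that the Kronecker module $(A,B,\Xi)$ is semistable.

By King's criterion [Ki], some semi-invariant of positive degree does not vanish on this module. These semi-invariants are spanned by the determinants of maps $A^{a'}\to B^a$ with blocks in $\Xi$ ([DW], [SV]). So one such map is bijective. ∎

*Proof of Theorem 0.1.* Part (ii) follows from Lemma 2.4, since also $\varepsilon(\mathcal E)\ge\max(0,\deg\mathcal E)$. Apply it to a direct sum of the bundles $\Sigma^{g^s}\mathcal K$ realizing a multiple of (0.1). This gives $\varepsilon_{\min}(\gamma)\le\varepsilon_{\max}(\gamma)$.

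We turn to (i). A bundle which is trivial on one line is trivial on a general line, and so is semistable of degree $0$. Thus (b) implies (a). If (a) holds, then $\eta$ has the form (0.1), and $\varepsilon_{\min}(\eta)=0$ by (ii). Lemma 1.5 with $\varepsilon=0$ then gives (c). Uniqueness was shown in 1.6.

Assume (c). By Lemma 1.1(ii) we may rewrite $\pi_+$ and $\pi_-$ as multiples of tables $\pi_f$, with $f$ respectively below and above all the $f^s$. So $\eta$ is a nonnegative combination of tables $\pi_f$ along a single chain. The number $|f|$ increases along the chain, and the total jump is zero because $\chi_\eta$ is a polynomial.

Now match positive jumps with negative ones. This writes $\eta$ as a nonnegative rational combination of two kinds of tables:

- tables $\pi_f$ with $|f|=0$;
- sums $c\pi_f+c'\pi_{f'}$ of jump zero, with $c,c'>0$, $f<f'$ and $|f|<0<|f'|$.

A sum of the second kind is proportional to the table in Lemma 2.7(ii), since that table also has jump zero. So a direct sum of the bundles of Lemma 2.7 gives (b).

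Finally, suppose that $\gamma_\varepsilon$ has a spline decomposition. By (i), for suitable $m$ the table $m\gamma_\varepsilon$ is that of a semistable bundle $\mathcal E^0$ of degree $0$. We may take $m$ so divisible that $m\gamma^\pm_\varepsilon$ are the tables of direct sums $\mathcal E^\pm$ of bundles $\Sigma^g\mathcal K$. These summands are semistable, of positive slope in $\mathcal E^+$ and of negative slope in $\mathcal E^-$. Hence
$$\mathcal E=\mathcal E^+\oplus\mathcal E^0\oplus\mathcal E^-$$
has table $m\gamma$ and satisfies $\varepsilon(\mathcal E)=\deg\mathcal E^+=m\varepsilon$. By (ii) this forces $\varepsilon\ge\varepsilon_{\min}(\gamma)$. Together with Lemma 1.5 this proves both (iii) and (iv). ∎
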